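\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\H{{\mathcal H}}
\def\A{{\mathcal A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\as}{a^{\rm s}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Sharp existence and convergence of very weak solutions]
{Sharp existence and convergence of very weak solutions of the wave equation for the Landau Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the wave equation for the Landau Hamiltonian in which the propagation speed $a$ and the electric potential $q$ are distributions in time. Very weak solutions of Sobolev type were known for $a\ge a_0>0$ and $q\ge0$, while the solutions known for degenerate speeds were ultradistributions. We prove that solutions of Sobolev type exist for every $a\ge 0$ and every $q$, show that the sign condition is necessary, and determine exactly the admissible scales of regularisation. For non-negative coefficients we characterise the convergence of the very weak solution and identify its limit. If the density of $a$ is bounded above and away from zero, the limit loses at least as many derivatives as there are points in the support of the singular part of $a$, with equality for densities of bounded variation.
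\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to find the exact conditions under which the wave equation for the Landau Hamiltonian with distributional coefficients has very weak solutions in Sobolev spaces, and to describe what becomes of these solutions when the regularisation is removed.

Let us recall the model. In the symmetric gauge and in suitable units, a charged particle in the plane under a perpendicular magnetic field of constant strength $2B>0$ is governed by the operator
$$
\H=\frac12\Big((i\partial_{x_1}-Bx_2)^2+(i\partial_{x_2}+Bx_1)^2\Big)
$$
on $L^2(\R^2)$. By \cite{F28,L30}, its spectrum is formed by the infinitely degenerate Landau levels $\nu_n^2$, where
$$
\nu_n=\sqrt{(2n+1)B},\qquad n=0,1,2,\dots
$$
Given distributions $a=a(t)$ and $q=q(t)$, we study on $[0,T]\times\R^2$ the Cauchy problem
\begin{equation}\label{CPa}
\partial_t^2u+a(t)[\H+q(t)]u=0,\qquad u(0)=u_0,\quad \partial_tu(0)=u_1,
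\end{equation}
together with its variant
\begin{equation}\label{CPb}
\partial_t^2u+a(t)\H u+q(t)u=0,\qquad u(0)=u_0,\quad \partial_tu(0)=u_1.
\end{equation}
These problems were posed by Ruzhansky and Tokmagambetov \cite{RT17a}. Their model examples, for $T>1$, are
\begin{equation}\label{EQ:ex}
a=q=\delta_1\qquad\text{and}\qquad a=h,\quad q=\delta_1+h,
\end{equation}
where $h=1$ for $t<1$ and $h=2$ for $t\ge1$.

The products in \eqref{CPa} have no distributional meaning in general. Following Garetto and Ruzhansky \cite{GR15}, one mollifies the coefficients at a scale $\om(\eps)$ and calls the resulting net of solutions a \emph{very weak solution} if it grows at most like a power of $1/\eps$. The main theorem of \cite{RT17a} provides such a solution in Sobolev spaces when $a\ge a_0>0$ and $q\ge0$. This excludes the first example in \eqref{EQ:ex}. The proof rests on a bound $\exp(C\om^{-L})$ with an unspecified $L$, and convergence of the net is obtained for Lipschitz coefficients.

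The degenerate case $a\ge0$, without a potential, was then treated in \cite{RT17b}, where the solutions are Gevrey ultradistributions. Related results on $\R^n$, with lower order terms, and on graded groups are in \cite{GR15,G15,DGL22,RY18}. There is a good reason for the appearance of Gevrey classes: by Colombini and Spagnolo \cite{CS82}, even a smooth speed $a\ge0$ can destroy the well-posedness in $C^\infty$. The behaviour of regularised solutions for particular singular coefficients was analysed in \cite{DHO13,SW20}. This leaves the following question:
\begin{center}
\emph{When do very weak solutions of Sobolev type exist,\\ and what do they converge to?}
\end{center}
For the regularisation by the standard Friedrichs mollifier we prove the following.
\begin{itemize}
\item Very weak solutions of Sobolev type exist for every $a\ge0$ and every distribution $q$, of any sign and any order. In particular, mollifying a positive measure never produces the phenomenon of \cite{CS82}. The condition $a\ge0$ is necessary.
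\item If $q$ has order at most $r$, the scales which work for all such coefficients are precisely those with $\om^{-1}\log(e/\om)+\om^{-r/2}=O(\log(e/\eps))$. For strictly positive speeds the exact condition is the same without the factor $\log(e/\om)$.
\item For $a,q\ge0$ the very weak solution converges if and only if the regularised lower order coefficient converges as a measure. The limit is the unique solution of an integral equation.
\item For strictly positive $a$ with bounded density, the limit can have a finite loss of derivatives only if the singular part of $a$ is a finite sum of atoms and the density has almost half a derivative in $L^2$. For densities of bounded variation, the loss equals the number of atoms.
\end{itemize}

Several of our tools come from earlier work. Approximate energies, and the analytic well-posedness for $0\le a\in L^1$, are due to Colombini, De Giorgi and Spagnolo \cite{CDS79}. We use an energy with a second order correction, as in Tarama \cite{T07}; see Ghisi and Gobbino \cite{GG26} for its history and a general theory for strictly positive speeds. The new points in the existence proof are a gradual switching off of the correction where the speed is small, and a decomposition of the mollified speed into unimodal pieces. For lower bounds we regard each mode as a Krein string \cite{KK74} and compare its growth at imaginary frequencies with its exponential type. This is in the spirit of the Szeg\H{o} theory of strings of Bessonov and Denisov \cite{BD22}.

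The paper is organised as follows. The results are stated in Section \ref{SEC:results}, and Section \ref{SEC:Prelim} contains the reduction to ordinary differential equations. Existence and uniqueness are proved in Section \ref{SEC:ex}, sharpness in Section \ref{SEC:sharp}, convergence in Section \ref{SEC:conv}, and the statements on the loss of derivatives in Section \ref{SEC:loss}. Section \ref{SEC:n} deals with source terms and higher dimensions.

\section{The main results}\label{SEC:results}

Let $P_n$ be the orthogonal projection onto the $n$-th Landau level. For $s,\eta\in\R$ we denote by $H^s_\H$ and $\A^\eta_\H$ the spaces of formal series $f=\sum_nP_nf$ for which, respectively,
$$
\|f\|_s^2=\sum_n\nu_n^{2s}\|P_nf\|_{L^2}^2<\infty,\qquad
\|f\|_{\A^\eta_\H}^2=\sum_ne^{2\eta\nu_n}\|P_nf\|_{L^2}^2<\infty .
$$
The former are the Sobolev spaces of \cite{RT17a}, and we put $H^\infty_\H=\bigcap_sH^s_\H$. The space $\A^\eta_\H$ consists of analytic vectors of $\H^{1/2}$ if $\eta>0$, and contains all Sobolev spaces if $\eta<0$.

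Throughout, $a$ and $q$ are compactly supported, possibly complex, distributions on $\R$. Functions such as $h$ are cut off outside $[-1,T+1]$. If $a\ge0$, then $a$ is a finite measure. We say that $q$ has \emph{order at most} $r\in\mathbb N_0$ if $q=\sum_{j=0}^r\partial_t^jq_j$ with compactly supported complex measures $q_j$. Every $q$ has this form for some $r$. We use the standard mollifier
$$
\psi(t)=c_0\,e^{-1/(1-t^2)}\ \text{ for }|t|<1,\qquad \psi(t)=0\ \text{ for }|t|\ge1,\qquad \int\psi=1 .
$$
For $0<\om\le1$ we set $\psi_\om(t)=\om^{-1}\psi(t/\om)$, $a_\om=a*\psi_\om$ and $q_\om=q*\psi_\om$. The regularised problem is
\begin{equation}\label{CPr}
\partial_t^2u^\om+a_\om(t)\H u^\om+b_\om(t)u^\om=0,\qquad u^\om(0)=u_0,\quad\partial_tu^\om(0)=u_1,
\end{equation}
where $b_\om=a_\om q_\om$ in the case of \eqref{CPa} and $b_\om=q_\om$ in the case of \eqref{CPb}. \emph{All statements below apply to both problems.} As we recall in Section \ref{SEC:Prelim}, \eqref{CPr} has exactly one solution in formal series. A \emph{scale} is a function $\om:(0,1]\to(0,1]$ with $\om(\eps)\to0$ as $\eps\to0$.

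\begin{defi}\label{def}
A net $(u_\eps)_{\eps\in(0,1]}$ in $\bigcap_{k\ge0}C^k([0,T];H^{s-k}_\H)$ is \emph{moderate of order $s$} if there are $N$ and $c_k$ such that
$$
\|\partial_t^ku_\eps(t)\|_{s-k}\le c_k\eps^{-N-k}\qquad\text{for all }k\in\mathbb N_0,\ t\in[0,T],\ \eps\in(0,1].
$$
It is \emph{negligible of order $s$} if each of these norms is $O(\eps^l)$ for every $l$, uniformly in $t$. The Cauchy problem has a \emph{very weak solution of order $s$} at the scale $\om(\eps)$ if the net $u_\eps=u^{\om(\eps)}$ is moderate of order $s$.
\end{defi}

In \cite{RT17a} all time derivatives are measured in the same space $H^s_\H$. For data of finite smoothness the shift to $s-k$ is unavoidable, because $\partial_t^2u^\om(0)=-(a_\om(0)\H+b_\om(0))u_0$. For data in $H^\infty_\H$ the next theorem also gives the unshifted bounds, since its exponent $N$ does not depend on $s$.

We put
$$
\Psi_r(\om)=\om^{-1}\log(e/\om)+\om^{-r/2},\qquad \Phi_r(\om)=\om^{-1}+\om^{-r/2},
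$$
and consider two conditions on the scale:
\begin{align}
\sup_{0<\eps\le1}\ \Psi_r(\om(\eps))/\log(e/\eps)&<\infty,\label{EQ:W}\\
\sup_{0<\eps\le1}\ \Phi_r(\om(\eps))/\log(e/\eps)&<\infty.\label{EQ:S}
\end{align}

\begin{thm}[Existence and uniqueness]\label{TH:ex}
Let $a\ge0$, let $q$ have order at most $r$, and let $s\in\R$.
\begin{itemize}
\item[(i)] If the scale satisfies \eqref{EQ:W} and $(u_0,u_1)\in H^{s+1/2+\delta}_\H\times H^{s+\delta}_\H$ for some $\delta>0$, then there is a very weak solution of order $s$.
\item[(ii)] If in addition $a\ge a_0>0$ on $(0,T)$, then it suffices to assume \eqref{EQ:S} and $(u_0,u_1)\in H^s_\H\times H^{s-1}_\H$.
\end{itemize}
In both cases the solution is unique in the following sense. If a moderate net of order $s$ has the same Cauchy data and satisfies the regularised equation up to a net which is negligible of some order, then its difference from $(u_\eps)_\eps$ is negligible of every order $s'<s$.
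\end{thm}

Part (i) weakens all three hypotheses of the existence theorem of \cite{RT17a}, namely $a\ge a_0>0$, $q\ge0$ and $u_0,u_1\in H^{s+1}_\H$. The remaining hypotheses are sharp.

\begin{thm}[Sharpness]\label{TH:sharp}
Call a pair $(a,q)$ \emph{ill-posed} at a given scale if for some $u_0,u_1\in H^\infty_\H$ there is no very weak solution of any order.
\begin{itemize}
\item[(i)] If $a$ is not a non-negative distribution on $(0,T)$, then $(a,q)$ is ill-posed for every $q$ and every scale.
\item[(ii)] If a scale violates \eqref{EQ:W}, then some pair with $a\ge0$ and $q$ of order at most $r$ is ill-posed at this scale. If it violates \eqref{EQ:S}, one can moreover take $a\ge1$ on $(0,T)$.
\item[(iii)] The number $1/2$ in Theorem \ref{TH:ex}(i) cannot be lowered, whatever the scale.
\end{itemize}
\end{thm}

We now let $\om\to0$. The relevant condition is that, for some complex measure $b$ on $[0,T]$,
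\begin{equation}\label{EQ:P}
\lim_{\om\to0}\int_0^T\varphi\,b_\om\,dt=\int_{[0,T]}\varphi\,db\qquad\text{for all }\varphi\in C([0,T]).
\end{equation}
For \eqref{CPb} it holds whenever $q$ is a measure. For \eqref{CPa} it is a version of the model product of $a$ and $q$, see \cite{O92}. It holds, for instance, if one factor is continuous and the other is a measure. The limit problem is
\begin{equation}\label{CPl}
u(t)=u_0+tu_1-\int_{[0,t]}(t-\tau)\big(\H u(\tau)\,da(\tau)+u(\tau)\,db(\tau)\big).
\end{equation}
We write $\dot u(t)=u_1-\int_{[0,t]}(\H u\,da+u\,db)$. For $t<T$ this is the right derivative of $u$.

\begin{thm}[Convergence]\label{TH:conv}
Let $a\ge0$ have no atoms at $0$ and $T$.
\begin{itemize}
\item[(i)] Assume \eqref{EQ:P}, and let $u_0,u_1\in\A^\eta_\H$ and $\eta'<\eta$. Then \eqref{CPl} has a unique solution $u\in C([0,T];\A^{\eta'}_\H)$. As $\om\to0$, we have $u^\om\to u$ in this space, $\partial_tu^\om$ remains bounded in it, and $\partial_tu^\om(T)\to\dot u(T)$ in $\A^{\eta'}_\H$.
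\item[(ii)] Conversely, let $q\ge0$ and let $f$ be an eigenfunction of $\H$. Suppose that, for the data $(f,0)$ and $(0,f)$, as $\om\to0$, $u^\om$ converges and $\partial_tu^\om$ remains bounded in $C([0,T];L^2)$, and $\partial_tu^\om(T)$ converges. Then \eqref{EQ:P} holds.
\end{itemize}
\end{thm}

The proof of Theorem \ref{TH:conv} works for every Friedrichs mollifier, and the limit depends on the mollifier only through $b$. It remains to decide whether the limit stays in Sobolev spaces. We say that \eqref{CPl} \emph{loses at most $\sigma\ge0$ derivatives} if for all data and all $t\in[0,T]$
\begin{equation}\label{EQ:loss}
\|u(t)\|_{s+1}+\|\dot u(t)\|_s\le C\big(\|u_0\|_{s+1+\sigma}+\|u_1\|_{s+\sigma}\big).
\end{equation}
This property does not depend on $s$.

\begin{thm}[Loss of derivatives]\label{TH:loss}
Let $a=\rho\,dt+\as\ge0$, where $\rho\in L^\infty(\R)$, $\rho\ge a_0>0$ on $(0,T)$, and $\as$ is a singular measure concentrated on $(0,T)$. Let $q$ be real and assume \eqref{EQ:P}. Let $J\in\mathbb N_0\cup\{\infty\}$ be the number of points in $\supp\as$.
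\begin{itemize}
\item[(i)] If \eqref{CPl} loses at most $\sigma$ derivatives, then $J\le\sigma$, and for small $\ell>0$
\begin{equation}\label{EQ:Besov}
\int_0^{T-\ell}|\rho(t+\ell)-\rho(t)|^2dt\le C\ell\,\big(1+\sigma\log(1/\ell)\big).
\end{equation}
\item[(ii)] If $\rho$ has bounded variation and $J<\infty$, then \eqref{EQ:loss} holds with $\sigma=J$. For data in $H^{s+1+J}_\H\times H^{s+J}_\H$ we have $u^\om\to u$ in $C([0,T];H^{s+1}_\H)$.
\end{itemize}
\end{thm}

Part (i) is a necessary condition for each individual coefficient, in contrast with the constructions of particular or residual bad speeds in \cite{CDS79,GG21}. It has content also for $\as=0$ and $q=0$. Ghisi and Gobbino \cite{GG26} recently constructed speeds, bounded above and away from zero, which cause no loss and lie in no $W^{\theta,1}$ with $\theta>1/2$. By \eqref{EQ:Besov}, a finite loss forces $\rho\in W^{\theta,2}(0,T)$ for all $\theta<1/2$. Hence the exponent $1/2$ in their examples cannot be lowered.

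Let us return to problem \eqref{CPa} with the coefficients \eqref{EQ:ex}. For $a=q=\delta_1$ there is a very weak solution of Sobolev type by Theorem \ref{TH:ex}(i). It does not converge in the sense of Theorem \ref{TH:conv}, since $\int_0^T b_\om=\om^{-1}\int\psi^2$ for small $\om$. In the second example $b_\om=\frac12(a_\om^2)'+a_\om^2$ on $[0,T]$, so $b=\frac32\delta_1+h^2dt$. Here the very weak solution converges without loss of derivatives, and the velocity of the limit jumps by $-\frac32u(1)$ at $t=1$.

\section{Fourier analysis for the Landau Hamiltonian}\label{SEC:Prelim}

Applying $P_n$ to \eqref{CPr}, we obtain the equation
\begin{equation}\label{ODE}
v''+(z^2a_\om+b_\om)v=0
\end{equation}
with $z=\nu_n$. Let $M_\om(t,t';z)$ be the matrix which takes $(v,v')(t')$ to $(v,v')(t)$. It is entire in $z$ and has determinant one. The unique formal solution of \eqref{CPr} is given by
$$
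\begin{pmatrix}P_nu^\om(t)\\ \partial_tP_nu^\om(t)\end{pmatrix}
=M_\om(t,0;\nu_n)\begin{pmatrix}P_nu_0\\ P_nu_1\end{pmatrix}.
$$
Thus estimates for $u^\om$ are equivalent to estimates for scalar solutions of \eqref{ODE}. Unless stated otherwise, constants do not depend on $\om$, $z$ or $t$.

\begin{lemma}\label{L:energy}
Let $v''+pv=0$ on $[0,T]$, where $p$ is continuous and complex-valued. Let $\gamma>0$ and $g$ be real Lipschitz functions, and put $E=\gamma|v|^2+\gamma^{-1}|v'+gv|^2$. Then almost everywhere
$$
|E'|\le\Big(\Big|\frac{\gamma'}\gamma-2g\Big|+\frac{|\gamma^2+g'-g^2-p|}{\gamma}\Big)E .
$$
\end{lemma}

\begin{proof}
For $V=v'+gv$ we have $v'=V-gv$ and $V'=gV+(g'-g^2-p)v$. Therefore
$$
E'=\Big(\frac{\gamma'}\gamma-2g\Big)\big(\gamma|v|^2-\gamma^{-1}|V|^2\big)+\frac2\gamma\re\big((\gamma^2+g'-g^2-p)v\overline V\big).
$$
It remains to use $2|v||V|\le E$.
\end{proof}

\begin{lemma}\label{L:approx}
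Let $a=\rho\,dt+\as$ be the Lebesgue decomposition of a finite positive measure. For every $\delta>0$ there is a smooth function $c>0$ on $[0,T]$ with
$$
\Delta(c):=\int_0^T\frac{|c^2-\rho|}{c}\,dt+\int_{[0,T]}\frac{d\as}{c}<\delta .
$$
\end{lemma}

\begin{proof}
Put $c_k=k$ on a Borel null set carrying $\as$, and $c_k=\min(k,\max(1/k,\sqrt\rho))$ elsewhere. Then $\Delta(c_k)\le(T+a(\R))/k$. The function $c_k$ is a limit, almost everywhere for $dt+a$, of smooth functions with values in $[1/(2k),2k]$. The claim follows by dominated convergence.
\end{proof}

The next lemma allows us to pass from the Landau levels to imaginary frequencies.

\begin{lemma}\label{L:sample}
Let $k\ge0$ and $\tau_0>0$. There is $C=C(k,\tau_0,B)$ with the following property. If $F$ is entire of exponential type at most $\tau\in[0,\tau_0]$ and $|F(\pm\nu_n)|\le A\nu_n^k$ for all $n$, then
$$
|F(iy)|\le CA\,y^ke^{\tau y},\qquad y\ge1 .
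$$
\end{lemma}

\begin{proof}
We use the theorem of Duffin and Schaeffer \cite{DS45}, \cite[Section 10.5]{B54}. It states that if $(x_j)_{j\in\mathbb Z}$ is a real sequence with $\inf_{i\ne j}|x_i-x_j|>0$ and $\sup_j|x_j-j/d|<\infty$, and if $\tau_1<\pi d$, then $\sup_\R|f|\le C\sup_j|f(x_j)|$ for all entire $f$ of exponential type at most $\tau_1$, with $C$ independent of $f$.

Let $l=\lceil k\rceil$, $\tau_1=\tau_0+l$, and fix $d>\tau_1/\pi$. Since $\nu_{n+1}-\nu_n\to0$, for large $X$ every interval $[X+j/d,X+(j+\frac12)/d]$, $j\ge0$, contains a point $x_j\in\{\nu_n\}$. Put $x_{-j}=-x_j$ for $j\ge1$. For real $x$ we apply the theorem to
$$
f(z)=F(z)\Big(\frac{\sin(z-x)}{z-x}\Big)^l .
$$
Since $|f(x_j)|\le CA(1+|x|)^k$, we get $|F(x)|\le CA(1+|x|)^k$. The Phragm\'en--Lindel\"of theorem for $F(z)(z+i)^{-k}$ in the upper half-plane \cite[Theorem 6.2.4]{B54} finishes the proof.
\end{proof}

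We shall apply this to the entire function
$$
F_\om(z)=v(T)v'(T),\qquad\text{where $v$ solves \eqref{ODE} with } v(0)=1,\ v'(0)=-iz .
$$
Let $a\ge0$, and let $c>0$ be smooth. Lemma \ref{L:energy} with $\gamma=|z|c$ and $g=0$ gives
\begin{equation}\label{EQ:type}
|F_\om(z)|\le C_c|z|\exp\Big(|z|\int_0^T\Big(c+\frac{a_\om}c\Big)dt+\int_0^T\frac{|b_\om|}c\,dt\Big),\qquad|z|\ge1 .
\end{equation}
Taking $c=\sqrt{a_\om+\delta}$ with small $\delta$, we see that $F_\om$ has exponential type at most $2\int_0^T\sqrt{a_\om}\,dt$.

Now let $z=iy$ with $y\ge1$, and let $b_\om$ be real. As long as $v>0$, the function $m=v'/(yv)$ satisfies
\begin{equation}\label{EQ:Ric}
m'=y(a_\om-m^2)-b_\om/y,\qquad m(0)=1 .
\end{equation}
If $v$ and $m$ are positive on $[0,T]$, then integration of $(\log vv')'$ gives
\begin{equation}\label{EQ:logF}
\log\frac{F_\om(iy)}y=\int_0^T\Big(ym+\frac{ya_\om}m-\frac{b_\om}{ym}\Big)dt .
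\end{equation}

Finally, if $a\ge 0$ and $a\ge a_0>0$ on $(0,T)$, then $a_\om\ge a_0\int_0^{T/2}\psi$ on $[0,T]$. So there is $\kappa\in(0,1]$ such that
\begin{equation}\label{EQ:kappa}
a_\om\ge\kappa^2\quad\text{on }[0,T]\text{ for all }\om\in(0,1].
\end{equation}

\section{Proof of Theorem \ref{TH:ex}}\label{SEC:ex}

The theorem follows from an estimate for a single frequency.

\begin{prop}\label{P:main}
Let $a\ge0$, let $q$ have order at most $r$, and let $\delta>0$. For all $\nu\ge\nu_0$, $\om\in(0,1]$ and $t,t'\in[0,T]$, the solutions of \eqref{ODE} with $z=\nu$ satisfy
\begin{equation}\label{EQ:est1}
|v(t)|+\nu^{-1/2}|v'(t)|\le e^{C\Psi_r(\om)}\nu^\delta\big(\nu^{1/2}|v(t')|+|v'(t')|\big).
\end{equation}
If $a\ge a_0>0$ on $(0,T)$, then also
\begin{equation}\label{EQ:est2}
\nu|v(t)|+|v'(t)|\le e^{C\Phi_r(\om)}\big(\nu|v(t')|+|v'(t')|\big).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: a majorant for $b_\om$.} Let $\phi(t)=(1+t^2)^{-1}$ and $\phi_\om(t)=\om^{-1}\phi(t/\om)$. Each derivative of $\phi$ or $\psi$ is bounded in modulus by a multiple of $\phi$. Put
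$$
A=a*\phi_\om,\qquad Q=\om^{-r}\sum_{j=0}^r|q_j|*\phi_\om,\qquad R=\om^{-2}+(1+A)Q .
$$
Then $a_\om\le CA$ and $|q_\om|\le CQ$. Hence, for both choices of $b_\om$,
\begin{equation}\label{EQ:R}
|b_\om|\le CR,\qquad \om^{-2}\le R\le C\om^{-r-2},\qquad |R^{(k)}|\le C\om^{-k}R\quad(k=1,2).
\end{equation}
Since $\int A\le C$ and $\int Q\le C\om^{-r}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{EQ:intR}
\int_0^T\sqrt R\,dt\le C\Phi_r(\om).
\end{equation}

\emph{Step 2: the energy.} For $|t|<1$ and $\xi=(1-t^2)^{-1}$ we have
\begin{equation}\label{EQ:psi}
\psi=c_0e^{-\xi},\qquad\psi'=-2t\xi^2\psi,\qquad\psi''=(6t^4-2)\xi^4\psi .
\end{equation}
Let $L=4+\log(1+\nu^2)$. For $k=1,2$ the function $\xi^{2k}e^{-\xi}$ decreases on $[L,\infty)$. Treating $\xi\le L$ and $\xi\ge L$ separately, we find $|\psi^{(k)}|\le CL^{2k}(\psi+e^{-L})$. As $a$ is a finite positive measure and $\nu^2e^{-L}\le1$, it follows that
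$$
\nu^2|a_\om^{(k)}|\le C(L^2/\om)^k(\nu^2a_\om+\om^{-1}).
$$
We define
$$
w=\nu^2a_\om+R,\qquad W=L^8\om^{-2},\qquad \gamma=\sqrt w,\qquad g=\frac{w'}{4(w+W)},
$$
and let $E$ be the energy of Lemma \ref{L:energy} with $p=\nu^2a_\om+b_\om$. By the last inequality and \eqref{EQ:R}, we have $|w^{(k)}|\le C(L^2/\om)^kw$ for $k=1,2$. Consequently
\begin{equation}\label{EQ:err}
\frac{|g'|+g^2}{\gamma}\le\frac{CL^4}{\om^2}\,\frac{\sqrt w}{w+W}\le\frac{CL^4}{\om^2\sqrt W}=\frac C\om,
\qquad
\frac{|\gamma^2-p|}\gamma\le C\sqrt R .
\end{equation}

\emph{Step 3: unimodal pieces.} The remaining term in Lemma \ref{L:energy} is
$$
\Big|\frac{\gamma'}\gamma-2g\Big|=\frac12|w'|\,\theta(w),\qquad\text{where }\ \theta(x)=\frac1x-\frac1{x+W}
$$
is positive and decreasing. Let $a^j$ be the restriction of $a$ to $[j\om/2,(j+1)\om/2)$, $j\in\mathbb Z$, and put $w_j=\nu^2a^j*\psi_\om$. At most $C/\om$ of these functions are non-zero.

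By \eqref{EQ:psi}, $w_j$ is non-decreasing to the left of the $j$-th interval and non-increasing to the right of it. On the interval it is concave, because $\psi''\le0$ on $[-\frac12,\frac12]$. So $w_j$ first increases and then decreases, whence
$$
\int_\R|w_j'|\,\theta(\om^{-2}+w_j)\,dt\le2\int_{\om^{-2}}^\infty\theta(x)\,dx=2\log(1+L^8).
$$
Since $w=R+\sum_jw_j$ and $R\ge\om^{-2}$, the monotonicity of $\theta$ gives
$$
\int_0^T|w'|\theta(w)\,dt\le\int_0^T\frac{|R'|}R\,dt+\sum_j\int_\R|w_j'|\,\theta(\om^{-2}+w_j)\,dt\le\frac C\om\log L .
$$
Together with \eqref{EQ:intR}, \eqref{EQ:err} and Lemma \ref{L:energy}, this yields
\begin{equation}\label{EQ:E}
E(t)\le e^{C\Phi_r(\om)}L^{C/\om}E(t'),\qquad t,t'\in[0,T].
\end{equation}

\emph{Step 4: conclusion.} We have $1\le\gamma\le C\nu\om^{-1-r/2}$ and $|g|\le CL^2/\om$. Hence $\sqrt\gamma+|g|\le\Gamma:=C\nu^{1/2}L^2\om^{-1-r}$, and
$$
|v|\le\sqrt E,\qquad|v'|\le\Gamma\sqrt E,\qquad\sqrt E\le\Gamma|v|+|v'| .
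$$
Thus \eqref{EQ:E} gives \eqref{EQ:est1} with the factor $e^{C\Phi_r(\om)}L^{C/\om}$ in place of $e^{C\Psi_r(\om)}\nu^\delta$. For $k=C/\om$ we have
$$
L^k\le(2k/\delta)^ke^{\delta L/2}\le e^{C_\delta\Psi_r(\om)}\nu^\delta,
$$
and \eqref{EQ:est1} follows.

If $a\ge a_0$ on $(0,T)$, we keep $\gamma$ and take $g=0$. By \eqref{EQ:kappa} and $\int|a_\om'|\le C/\om$,
$$
\int_0^T\frac{|w'|}w\,dt\le\int_0^T\Big(\frac{|a_\om'|}{\kappa^2}+\frac{|R'|}R\Big)dt\le\frac C\om .
$$
So $E(t)\le e^{C\Phi_r(\om)}E(t')$. Since now $\kappa\nu\le\gamma\le C\nu\om^{-1-r/2}$, this implies \eqref{EQ:est2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH:ex}]
Let $\om=\om(\eps)$, and allow a right-hand side $f_\eps$ in \eqref{CPr}. In case (i), Duhamel's formula, \eqref{EQ:est1} and \eqref{EQ:W} give
\begin{equation}\label{EQ:Duh}
\|u_\eps(t)\|_s+\|\partial_tu_\eps(t)\|_{s-1}\le C\eps^{-N}\Big(\|u_0\|_{s+\frac12+\delta}+\|u_1\|_{s+\delta}+\int_0^T\|f_\eps\|_{s+\delta}\,d\tau\Big),
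\end{equation}
with $N$ independent of $s$. In case (ii), \eqref{EQ:est2} and \eqref{EQ:S} give the same estimate with the indices $s$, $s-1$, $s-1$ on the right. Applied to the tails of the series, these estimates also prove continuity in $t$.

Take $f_\eps=0$. Each derivative of $a_\om$ and $b_\om$ is bounded by a constant times a power of $1/\om$, and $1/\om\le C\log(e/\eps)$. By induction, the identity
\begin{equation}\label{EQ:ind}
\partial_t^{k+2}u_\eps=\partial_t^k(f_\eps-a_\om\H u_\eps-b_\om u_\eps)
\end{equation}
shows that $\|\partial_t^ku_\eps(t)\|_{s-k}\le C_k\eps^{-N}(\log(e/\eps))^{l_k}\le c_k\eps^{-N-1}$. So the net is moderate of order $s$.

For the uniqueness, the difference of the two nets has zero data and a negligible right-hand side. By \eqref{EQ:Duh}, with a smaller $s$, and by \eqref{EQ:ind}, it is negligible of some order. It is also moderate of order $s$. Interpolation of the Sobolev norms shows that it is negligible of every order $s'<s$.
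\end{proof}

\section{Proof of Theorem \ref{TH:sharp}}\label{SEC:sharp}

Suppose that $(a,q)$ is not ill-posed. For $k,l\in\mathbb N$ consider the set of data for which
$$
\|u_\eps(t)\|_{-k}+\|\partial_tu_\eps(t)\|_{-k}\le l\eps^{-k}\qquad\text{for all $t$ and $\eps$}.
$$
These sets are closed and absolutely convex, and they cover the Fr\'echet space $H^\infty_\H\times H^\infty_\H$. By Baire's theorem one of them is a neighbourhood of zero. Testing on eigenfunctions bounds $M_{\om(\eps)}(t,0;\nu_n)$ by powers of $1/\eps$ and $\nu_n$. The inverse matrix has the same norm, since the determinant is one. So, with a larger $k$,
\begin{equation}\label{EQ:Baire}
\|M_{\om(\eps)}(t,t';\nu_n)\|\le C\eps^{-k}\nu_n^k\qquad\text{for all }t,t',n,\eps .
\end{equation}
In parts (i) and (ii) we contradict this inequality.

\begin{proof}[Proof of (i)]
Since $a_\om\to a$ in distributions, we can fix $\eps$ and $t_0\in(0,T)$ with $a_{\om}(t_0)\notin[0,\infty)$, where $\om=\om(\eps)$. Write $a_\om(t_0)=-\beta^2$ with $\re\beta>0$. For a solution of \eqref{ODE} with $z=\nu$, the functions $V_\pm=v'\pm\nu\beta v$ satisfy
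$$
V_\pm'=\pm\nu\beta V_\pm-\frac{\nu^2(a_\om+\beta^2)+b_\om}{2\nu\beta}(V_+-V_-).
$$
On a sufficiently short fixed interval $[t_0,t_1]$, and for large $\nu$, this gives
$$
(|V_+|^2-|V_-|^2)'\ge\nu\re\beta\,(|V_+|^2+|V_-|^2).
$$
Starting from $V_+=1$, $V_-=0$, we obtain exponential growth in $\nu$, contrary to \eqref{EQ:Baire}.
\end{proof}

\begin{proof}[Proof of (ii)]
Consider the three functions
$$
\Theta_1(\om)=\om^{-1},\qquad\Theta_2(\om)=\om^{-1}\log(e/\om),\qquad\Theta_3(\om)=\om^{-r/2}\quad(r\ge3).
$$
If \eqref{EQ:S} fails, then $\Theta(\om(\eps))/\log(e/\eps)$ is unbounded for $\Theta=\Theta_1$ or $\Theta=\Theta_3$. If \eqref{EQ:W} fails, the same is true for $\Theta_2$ or $\Theta_3$.

Let $\ell_j=4^{-j}T$ and $I_j=[\ell_j,2\ell_j]$ for $j\ge1$. Choose $\eps_j$ so that $\om_j=\om(\eps_j)$ satisfies
\begin{equation}\label{EQ:epsj}
\ell_j\Theta(\om_j)\ge j\log(e/\eps_j),\qquad\om_j^{1/2}\le\ell_j/8 .
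\end{equation}
In $I_j$ we place $K_j$ consecutive cells of length $4\om_j$, where
\begin{equation}\label{EQ:Kj}
K_j=\lfloor\ell_j/(4\om_j)\rfloor\ge\ell_j/(8\om_j)\ge\om_j^{-1/2}.
\end{equation}
Let $\mu_j$ be the measure with mass $\om_j$ at the centre of each cell. Then $\sum_j\mu_j$ is finite. On each cell of $I_j$ we use the variable $x\in[-2,2]$ defined by $t=\text{centre}+\om_jx$. The other intervals $I_i$ are at distance at least $\ell_j/2$ from $I_j$. So, for a bounded sequence $(\zeta_i)$, the function $(\sum_i\zeta_i\mu_i)*\psi_{\om_j}$ equals $\zeta_j\psi(x)$ on these cells and vanishes on the rest of $I_j$.

In the first two cases we take $q=0$ and $a\ge0$. Then $v$ and $m$ in \eqref{EQ:Ric} are positive. If \eqref{EQ:Baire} holds, then $|F_{\om_j}(\pm\nu_n)|\le C\eps_j^{-2k}\nu_n^{2k+2}$. The numbers $2\int_0^T\sqrt{a_{\om_j}}$ are bounded by $2\sqrt{Ta(\R)}$. Lemma \ref{L:sample} and \eqref{EQ:logF} therefore give
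\begin{equation}\label{EQ:X}
\int_0^Ty\,\frac{(m-\sqrt{a_{\om_j}})^2}m\,dt\le C\log(ey/\eps_j),\qquad y\ge1,
\end{equation}
with $C$ independent of $j$ and $y$.

\emph{Case $\Theta=\Theta_1$.} Let $a=1_{[-1,T+1]}+\sum_j\mu_j$ and $y=1/\om_j$. On a cell we have $m_x=1+\psi-m^2$, and the cell contributes at least
$$
\int_{-1}^2\frac{(m-\sqrt{1+\psi})^2}m\,dx
$$
to \eqref{EQ:X}. This integral depends continuously on the value of $m$ at $x=-1$. It is positive, since $\sqrt{1+\psi}$ does not solve the equation. On $[-2,-1]$ we have $m_x=1-m^2$ and $m>0$, so the value at $x=-1$ lies in $[\tanh1,\coth1]$. By compactness, every cell contributes at least a constant $c>0$. Thus $cK_j\le C\log(e/(\eps_j\om_j))$. By \eqref{EQ:epsj} and \eqref{EQ:Kj} the right-hand side is $o(K_j)$, a contradiction.

\emph{Case $\Theta=\Theta_2$.} Let $a=\sum_j\mu_j$, $K=K_j$ and $y=e^K/\om_j$. On a cell the function $Y=e^Km$ solves $Y_x=e^{2K}\psi-Y^2$, and the contribution to \eqref{EQ:X} is $\int_{-2}^2(Y-e^K\sqrt\psi)^2Y^{-1}dx$.

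For large $K$ define $x_*\in(0,1)$ by $e^K\sqrt{\psi(x_*)}=K$. Then
$$
(1-x_*^2)^{-1}=2K-2\log K+\log c_0\ge K .
$$
Hence $1-x_*\le1/K$ and $\int_{x_*}^2e^K\sqrt\psi\,dx\le1$. On $[0,x_*]$ we have $Y_x\ge K^2-Y^2$, so $Y(x_*)\ge K\tanh(Kx_*)\ge K/2$. On $[x_*,2]$ we have $Y_x\ge-Y^2$, so $Y\ge(x-x_*+2/K)^{-1}$. The contribution of the cell is therefore at least
$$
\int_{x_*}^2\big(Y-2e^K\sqrt\psi\big)\,dx\ge\log(K/2)-2 .
$$
Now \eqref{EQ:X} gives
$$
K_j(\log K_j-3)\le C\big(K_j+\log(e/(\eps_j\om_j))\big).
$$
By \eqref{EQ:epsj} and \eqref{EQ:Kj} the right-hand side is $o(K_j\log K_j)$, again a contradiction.

\emph{Case $\Theta=\Theta_3$.} Let $a=1_{[-1,T+1]}$ and $q=\partial_t^r\sum_j\zeta_j\mu_j$, with complex numbers $|\zeta_j|=2$ to be chosen. On $I_j$, equation \eqref{ODE} with $z=\nu_0$ and $\om=\om_j$ reads
$$
v''+\big(B+\zeta\,(\mu_j*\psi_{\om_j})^{(r)}\big)v=0,\qquad\zeta=\zeta_j .
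$$
For arbitrary $\zeta\in\C$ take the solution with $v(\ell_j)=0$, $v'(\ell_j)=1$, and put $G_j(\zeta)=v(2\ell_j)$. This is an entire function. We choose $\zeta_j$ to maximise $|G_j|$ on the circle $|\zeta|=2$.

Let $j$ be large. For $\zeta=0$ the solution has no zeros in $(\ell_j,2\ell_j]$, and $G_j(0)\ge\ell_j/2$. For $\zeta=1$ let $Z_j$ be the number of its zeros there. Since $\psi^{(r)}$ is positive somewhere, the coefficient of the equation exceeds $c\om_j^{-r}$ on an interval of length $c\om_j$ in each cell. As $r\ge3$, Sturm's comparison theorem gives
$$
Z_j\ge c'K_j\om_j^{1-r/2}\ge c''\ell_j\om_j^{-r/2}.
$$
The Pr\"ufer angle at $2\ell_j$ is continuous in $\zeta\in[0,1]$. It is less than $\pi$ for $\zeta=0$ and at least $\pi Z_j$ for $\zeta=1$. So $G_j$ has at least $Z_j$ zeros in $(0,1]$, and Jensen's formula gives $|G_j(\zeta_j)|\ge2^{Z_j}\ell_j/2$. By \eqref{EQ:epsj}, both $\log(e/\eps_j)$ and $\log(1/\ell_j)$ are $o(Z_j)$. This contradicts \eqref{EQ:Baire}.
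\end{proof}

\begin{proof}[Proof of (iii)]
Let $a=1_{[-1,T/2]}$ and $q=0$, and fix $\eps$ with $\om=\om(\eps)<T/4$. Constants may now depend on $\om$. Let $v$ solve \eqref{ODE} with $z=\nu_n$, $v(0)=1$ and $v'(0)=0$. The energy in \eqref{EQ:E} satisfies $E(0)\ge\nu_n$, so $E(T)\ge c_\delta\nu_n^{1-2\delta}$ for every $\delta>0$. On $[3T/4,T]$ we have $\gamma=1/\om$ and $g=0$, and $v$ is affine. Hence
$$
|v(3T/4)|+|v(T)|\ge c_\delta'\nu_n^{1/2-\delta}.
$$
So for every $\theta<1/2$ there is $u_0\in H^{s+\theta}_\H$ such that the solution with data $(u_0,0)$ is outside $H^s_\H$ at one of these two times.
\end{proof}

\section{Proof of Theorem \ref{TH:conv}}\label{SEC:conv}

Write $a=\rho\,dt+\as$, and accordingly $a_\om=\rho_\om+\as_\om$. Then $\rho_\om\to\rho$ in $L^1$. Since there are no atoms at the endpoints, $\as_\om\,dt\to\as$ weakly as measures on $[0,T]$.

\begin{proof}[Proof of (i)]
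By \eqref{EQ:P} and the uniform boundedness principle, $\int_0^T|b_\om|\le C$.

Fix $z\in\C$, and let $v_\om$ solve \eqref{ODE} with fixed data $v_0,v_1$. Lemma \ref{L:energy} with $\gamma=1$, $g=0$ shows that $v_\om$ is bounded in $C^1([0,T])$. Every uniform limit point $v$ as $\om\to0$ satisfies
\begin{equation}\label{EQ:Volt}
v(t)=v_0+tv_1-\int_{[0,T]}(t-\tau)_+v(\tau)\,dp(\tau),\qquad p=z^2a+b,
\end{equation}
because the kernel is continuous. This equation has at most one continuous solution. Indeed, if the difference of two solutions vanishes on $[0,t_0]$, then its maximum modulus $S$ on $[t_0,t_0+\ell]$ satisfies $S\le\ell\,|p|([0,T])\,S$. So it vanishes there for a fixed small $\ell$, and we can iterate. By the Arzel\`a--Ascoli theorem,
\begin{equation}\label{EQ:mode}
v_\om\to v\ \text{ uniformly},\qquad v_\om'(T)\to\dot v(T)=v_1-\int_{[0,T]}v\,dp .
\end{equation}

To sum over the Landau levels, let $0<\delta<\eta-\eta'$ and take $c$ from Lemma \ref{L:approx}. Then
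$$
\limsup_{\om\to0}\int_0^T\frac{|c^2-a_\om|}c\,dt\le\Delta(c)<\delta .
$$
Lemma \ref{L:energy} with $z=\nu_n$, $\gamma=\nu_nc$ and $g=0$ gives $E(t)\le C_\delta e^{\delta\nu_n}E(0)$ for all $n$ and all $\om\le\om_\delta$. Hence $\|M_\om(t,0;\nu_n)\|\le C_\delta'e^{\delta\nu_n}$. All the assertions now follow from \eqref{EQ:mode} by dominated convergence in $n$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\H f=\nu^2f$. The two solutions are $v_{1,\om}f$ and $v_{2,\om}f$, where $v_{1,\om},v_{2,\om}$ are real solutions of \eqref{ODE} with Wronskian one, bounded in $C^1$ for small $\om$. It follows that $S_\om=v_{1,\om}^2+v_{2,\om}^2\ge c>0$. So the functions $\varphi_j=v_{j,\om}/S_\om$ are bounded in $C^1$, and
$$
\int_0^T(\nu^2a_\om+b_\om)\,dt=-\sum_{j=1}^2\int_0^T\varphi_jv_{j,\om}''\,dt\le C
$$
after an integration by parts. Since $a_\om,b_\om\ge0$, the measures $b_\om dt$ are bounded.

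Let $b$ and $\tilde b$ be two of their weak limit points, and let $v^{(j)}=\lim v_{j,\om}$. Then \eqref{EQ:Volt} and \eqref{EQ:mode} hold for $v^{(j)}$ with both $b$ and $\tilde b$. Differentiating \eqref{EQ:Volt} twice, we see that the measure $v^{(j)}(b-\tilde b)$ vanishes on $[0,T)$. By \eqref{EQ:mode} its total mass is zero, so it vanishes on $[0,T]$. As $v^{(1)}$ and $v^{(2)}$ have no common zero, $b=\tilde b$. This proves \eqref{EQ:P}.
\end{proof}

\section{Proof of Theorem \ref{TH:loss}}\label{SEC:loss}

We keep the notation of Section \ref{SEC:conv}. By \eqref{EQ:kappa}, applied to $\rho\,dt$, there are constants $0<\kappa\le1\le K$ with $\kappa^2\le\rho_\om\le K^2$ on $[0,T]$. Recall that $b_\om$ is real and bounded in $L^1(0,T)$.

\begin{proof}[Proof of (i)]
\emph{Step 1: the basic inequality.} By \eqref{EQ:type}, \eqref{EQ:mode} and Vitali's theorem, $F_\om$ converges to the entire function $F(z)=v(T)\dot v(T)$, where $v$ solves \eqref{EQ:Volt} with $v_0=1$, $v_1=-iz$. Let $\tau=\int_0^T\sqrt\rho\,dt$. Since $c+\rho/c\le2\sqrt\rho+|c^2-\rho|/c$, we have
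$$
\lim_{\om\to0}\int_0^T\Big(c+\frac{a_\om}c\Big)dt\le2\tau+\Delta(c).
$$
By \eqref{EQ:type} and Lemma \ref{L:approx}, $F$ has exponential type at most $2\tau$. Testing \eqref{EQ:loss} on eigenfunctions gives $|F(\pm\nu_n)|\le C\nu_n^{2\sigma+1}$. So Lemma \ref{L:sample} yields
\begin{equation}\label{EQ:Fup}
|F(iy)|\le Cy^{2\sigma+1}e^{2\tau y},\qquad y\ge1 .
\end{equation}

From now on $y$ is large, and $m$ is the solution of \eqref{EQ:Ric}. Where $0\le m\le\kappa$ we have $m'\ge-|b_\om|/y$, so $m$ cannot descend from $\kappa$ to $\kappa/2$. Thus $v$ increases, and $m\ge\kappa/2$ on $[0,T]$. Put
$$
D=y\,\frac{(m-\sqrt{\rho_\om})^2+\as_\om}m\ge0 .
$$
By \eqref{EQ:logF},
$$
\log\frac{F_\om(iy)}y=2y\int_0^T\sqrt{\rho_\om}\,dt+\int_0^TD\,dt+O(1).
$$
Since $\int_0^T\sqrt{\rho_\om}\to\tau$, comparison with \eqref{EQ:Fup} gives
\begin{equation}\label{EQ:D}
\limsup_{\om\to0}\int_0^TD\,dt\le2\sigma\log y+C .
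\end{equation}

\emph{Step 2: the singular part.} Let $I\subset(0,T)$ be an open interval with $\as(I)>0$. We claim that
\begin{equation}\label{EQ:claim}
\liminf_{\om\to0}\int_ID\,dt\ge(2-o(1))\log y\qquad\text{as }y\to\infty .
\end{equation}
Choose a compact interval $I'\subset I$ and $\mu>0$ such that $\int_{I'}\as_\om\ge\mu$ for small $\om$. Put $\Lambda=\log y$. If $m\le y/\Lambda^2$ on $I'$, then $\int_ID\ge\mu\Lambda^2$, which is more than we need.

Suppose instead that $m>y/\Lambda^2$ somewhere on $I'$. Integration of \eqref{EQ:Ric} gives $\int_0^Tm^2\le C$. So for large $y$ each of the two components of $I\setminus I'$ contains a point where $m\le\Lambda$. The variation of $\log\max(m,\Lambda)$ on $I$ is then at least $2\log(y/\Lambda^3)$. On the other hand, where $m\ge\Lambda>K$ we have
$$
|m^2-\rho_\om|\le\frac{\Lambda+K}{\Lambda-K}(m-\sqrt{\rho_\om})^2,
\qquad\text{and hence}\qquad
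\frac{|m'|}m\le\frac{\Lambda+K}{\Lambda-K}D+|b_\om| .
$$
Integrating the last inequality proves \eqref{EQ:claim}.

For every finite $J'\le J$ there are $J'$ disjoint intervals of this kind. So \eqref{EQ:D} and \eqref{EQ:claim} give $J'\le\sigma$, and thus $J\le\sigma$.

\emph{Step 3: the density.} Let $y=1/\ell$, $\tilde m=\min(m,K)$ and $d=|\tilde m-\sqrt{\rho_\om}|$. The function $x\mapsto(x-\sqrt{\rho_\om})^2/x$ increases for $x\ge\sqrt{\rho_\om}$. Therefore
\begin{equation}\label{EQ:d}
d^2\le K\ell D .
\end{equation}
By \eqref{EQ:Ric}, almost everywhere $|\tilde m'|\le2Kd/\ell+KD+|b_\om|$. We integrate this over $[t,t+\ell]$ and use the bound $0<\tilde m\le K$, the inequality $\min(K,\alpha+\beta)^2\le2\alpha^2+2K\beta$ for $\alpha,\beta\ge0$, and the Cauchy--Schwarz inequality. The result is
$$
|\tilde m(t+\ell)-\tilde m(t)|^2\le C\int_t^{t+\ell}\Big(\frac{d^2}\ell+D+|b_\om|\Big)\le C\int_t^{t+\ell}\big(D+|b_\om|\big).
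$$
Integrating in $t$ and using \eqref{EQ:d} once more, we arrive at
$$
\int_0^{T-\ell}\big|\sqrt{\rho_\om(t+\ell)}-\sqrt{\rho_\om(t)}\big|^2dt\le C\ell\Big(1+\int_0^TD\,dt\Big).
$$
Now let $\om\to0$ and apply \eqref{EQ:D}. Since $\rho$ is bounded, \eqref{EQ:Besov} follows.
\end{proof}

\begin{proof}[Proof of (ii)]
Write $\as=\sum_{j=1}^J\alpha_j\delta_{t_j}$ with $\alpha_j>0$ and $t_j\in(0,T)$. For $z=\nu\ge\nu_0$ we truncate the mollified atoms at the height $\nu^2$:
$$
f_j(t)=\min\big(\alpha_j\psi_\om(t-t_j),\nu^2\big),\qquad w=\nu^2\Big(\rho_\om+\sum_{j=1}^Jf_j\Big).
$$
Lemma \ref{L:energy} with $\gamma=\sqrt w$ and $g=0$ shows that $\mathcal E=\gamma E=w|v_\om|^2+|v_\om'|^2$ satisfies
$$
\mathcal E'\le\Big(\frac{(w')_+}w+\frac{|w-\nu^2a_\om-b_\om|}{\sqrt w}\Big)\mathcal E .
$$
Wherever a truncation is active, $\sqrt w\ge\nu^2$. So the integral of the second term is at most $\sum_j\alpha_j+C$. Each $f_j$ first increases and then decreases, and $0\le f_j\le\nu^2$. Hence
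$$
\int_0^T\frac{(w')_+}w\,dt\le\int_0^T\frac{|\rho_\om'|}{\kappa^2}\,dt+\sum_{j=1}^J\int_0^T\frac{(f_j')_+}{\kappa^2+f_j}\,dt\le C+J\log\Big(1+\frac{\nu^2}{\kappa^2}\Big).
$$
We have $w\ge\kappa^2\nu^2$, and $w(0)\le K^2\nu^2$ once $\om<\min_jt_j$. For such $\om$ we conclude that
$$
\nu|v_\om(t)|+|v_\om'(t)|\le C\nu^J\big(\nu|v_0|+|v_1|\big),
$$
with $C$ independent of $\om$ and $\nu$. By \eqref{EQ:mode} this bound passes to $v$, to its right derivative, and to $\dot v(T)$. Summation over the Landau levels gives \eqref{EQ:loss} with $\sigma=J$, and dominated convergence gives $u^\om\to u$ in $C([0,T];H^{s+1}_\H)$.
\end{proof}

\section{Inhomogeneous equation and Landau Hamiltonian in $\R^{2d}$}\label{SEC:n}

Theorem \ref{TH:ex} remains true if the equation has a source term $f$ which is a compactly supported distribution in $t$ with values in $H^{s+\delta}_\H$ in case (i), or in $H^{s-1}_\H$ in case (ii). Indeed, each time derivative of $f_\eps=f*\psi_{\om(\eps)}$ is bounded in that space by a constant times a power of $1/\om(\eps)$. So \eqref{EQ:Duh} and \eqref{EQ:ind} give the moderateness as before.

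The Landau Hamiltonian in $\R^{2d}$ with field strengths $2B_1,\dots,2B_d>0$ has the eigenvalues $\sum_{l=1}^dB_l(2k_l+1)$, $k\in\mathbb N_0^d$. Let $\nu_0^2<\nu_1^2<\cdots$ be their distinct values. They contain an arithmetic progression, so
$$
\nu_0>0,\qquad\nu_n\to\infty,\qquad\nu_{n+1}-\nu_n\to0 .
$$
Apart from the orthogonal decomposition into eigenspaces, these are the only properties of $\H$ that we have used. Therefore all the theorems of Section \ref{SEC:results} hold in $\R^{2d}$, with the same proofs and with $\nu_0^2$ in place of $B$ in Section \ref{SEC:sharp}.

\begin{thebibliography}{DGL22}

\bibitem[BD22]{BD22} R.~Bessonov and S.~Denisov. Szeg\H{o} condition, scattering, and vibration of Krein strings. arXiv:2203.07132.

\bibitem[B54]{B54} R.~P. Boas. \emph{Entire Functions}. Academic Press, New York, 1954.

\bibitem[CDS79]{CDS79} F.~Colombini, E.~De~Giorgi and S.~Spagnolo. Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que du temps. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 6:511--559, 1979.

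\bibitem[CS82]{CS82} F.~Colombini and S.~Spagnolo. An example of a weakly hyperbolic Cauchy problem not well posed in $C^\infty$. \emph{Acta Math.}, 148:243--253, 1982.

\bibitem[DHO13]{DHO13} H.~Deguchi, G.~H\"ormann and M.~Oberguggenberger. The wave equation with a discontinuous coefficient depending on time only: generalized solutions and propagation of singularities. In \emph{Pseudo-Differential Operators, Generalized Functions and Asymptotics}, Springer, Basel, 2013.

\bibitem[DGL22]{DGL22} M.~Discacciati, C.~Garetto and C.~Loizou. Inhomogeneous wave equation with $t$-dependent singular coefficients. \emph{J. Differential Equations}, 319:131--185, 2022.

\bibitem[DS45]{DS45} R.~J. Duffin and A.~C. Schaeffer. Power series with bounded coefficients. \emph{Amer. J. Math.}, 67:141--154, 1945.

\bibitem[F28]{F28} V.~Fock. Bemerkung zur Quantelung des harmonischen Oszillators im Magnetfeld. \emph{Z. Phys.}, 47:446--448, 1928.

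\bibitem[G15]{G15} C.~Garetto. On hyperbolic equations and systems with non-regular time dependent coefficients. arXiv:1504.03716.

\bibitem[GR15]{GR15} C.~Garetto and M.~Ruzhansky. Hyperbolic second order equations with non-regular time dependent coefficients. \emph{Arch. Ration. Mech. Anal.}, 217:113--154, 2015.

\bibitem[GG21]{GG21} M.~Ghisi and M.~Gobbino. Optimal derivative loss for abstract wave equations. arXiv:2109.00496.

\bibitem[GG26]{GG26} M.~Ghisi and M.~Gobbino. Fifty years of wave equations with time-dependent propagation speeds: a variational perspective and new frontiers. arXiv:2608.24286.

\bibitem[KK74]{KK74} I.~S. Kac and M.~G. Krein. On the spectral functions of the string. \emph{Amer. Math. Soc. Transl. (2)}, 103:19--102, 1974.

\bibitem[L30]{L30} L.~Landau. Diamagnetismus der Metalle. \emph{Z. Phys.}, 64:629--637, 1930.

\bibitem[O92]{O92} M.~Oberguggenberger. \emph{Multiplication of Distributions and Applications to Partial Differential Equations}. Longman, Harlow, 1992.

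\bibitem[RT17a]{RT17a} M.~Ruzhansky and N.~Tokmagambetov. Very weak solutions of wave equation for Landau Hamiltonian with irregular electromagnetic field. \emph{Lett. Math. Phys.}, 107:591--618, 2017. arXiv:1611.05600.

\bibitem[RT17b]{RT17b} M.~Ruzhansky and N.~Tokmagambetov. Wave equation for operators with discrete spectrum and irregular propagation speed. \emph{Arch. Ration. Mech. Anal.}, 226:1161--1207, 2017. arXiv:1705.01418.

\bibitem[RY18]{RY18} M.~Ruzhansky and N.~Yessirkegenov. Very weak solutions to hypoelliptic wave equations. arXiv:1810.11864.

\bibitem[SW20]{SW20} M.~E. Sebih and J.~Wirth. On a wave equation with singular dissipation. arXiv:2002.00825.

\bibitem[T07]{T07} S.~Tarama. Energy estimate for wave equations with coefficients in some Besov type class. \emph{Electron. J. Differential Equations}, No.~85, 2007.

\end{thebibliography}

\end{document}
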